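\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\eps{\epsilon}
\def\w{\omega}
\def\vp{\boldsymbol{\varphi}}
\def\pibf{\boldsymbol{\pi}}
\def\calO{{\cal O}}

\begin{document}

\title{Higgs amplitude mode near the O($N$) quantum critical point:\\
two-loop pole and exact low-energy spectral function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complex frequency $\w_H$ of the Higgs amplitude mode of the relativistic O($N$) model near its quantum critical point. The universal ratio of $\w_H$ to the gap $\Delta$ of the disordered phase is obtained in closed form, for all $N$, to second order in $\eps=4-(d+1)$, one order beyond existing results. We also derive the shift of the spectral peak away from the pole, and a relation between width and stiffness which is exact for $N\to\infty$ in any dimension. Directly in $d=2$ and for every $N\geq2$, we obtain the exact amplitude of the low-energy scalar spectral function, $\chi_s''(\w)\simeq(N-1)\nu^2\w^3/[16(r_0-r_{0c})^2]$, and of its leading logarithmic correction. Extrapolation of the two-loop series to $d=2$ gives $|\w_H|/\Delta\simeq1.8$--$1.9$ for $N=2$, 3 and 4. This suggests that the displacement and disappearance of the peak with increasing $N$ are caused by damping, at a nearly constant $|\w_H|$.
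\end{abstract}
\maketitle

\section{Introduction}

The superfluid--Mott-insulator transition at integer filling and the N\'eel transition of dimerized antiferromagnets are described by the relativistic O($N$) model. Besides $N-1$ Goldstone modes, its ordered phase supports an amplitude (Higgs) mode which softens at the quantum critical point (QCP) \cite{Pekker15,Endres12}. This mode decays into Goldstone bosons and is best observed in the scalar spectral function $\chi_s''(\w)$, which vanishes as $\w^3$ in $d=2$ space dimensions \cite{Sachdev99,Podolsky11}.

Two frequencies characterize the mode. The first is the position $m_H$ of the maximum of $\chi_s''(\w)$. The second is the pole
\begin{equation}
\w_H=|\w_H|\,e^{-i\vartheta}
\end{equation}
of the retarded response functions, continued to the lower half-plane. The pole is independent of the probe, gives the lifetime, and can exist when there is no maximum. Near the QCP, $m_H/\Delta$ and $\w_H/\Delta$ are universal, where $\Delta$ is the single-particle gap at the same distance from the QCP on the disordered side.

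The ratio $m_H/\Delta$ has been estimated by Monte Carlo (MC) simulations \cite{Gazit13,Chen13,Lohofer15}, exact diagonalization \cite{Nishiyama} and the nonperturbative renormalization group (NPRG) \cite{Rancon14,Rose15}. Rose, L\'eonard and Dupuis \cite{Rose15} found $m_H/\Delta\simeq2.2$ for $N=2$, $2.7$ for $N=3$, and no peak for $N\geq4$. Their calculation uses a truncation of the flow equations and a numerical analytic continuation. It does not locate the pole and cannot reach $\w\lesssim0.4\Delta$. To our knowledge, the best controlled results for the pole and for the low-energy spectral weight are still those of Podolsky and Sachdev \cite{Podolsky12}, at order $1/N$, and of Katan and Podolsky \cite{Katan15}, at one loop in the $\eps=4-(d+1)$ expansion.

Here we go beyond these results. i) We compute $\w_H/\Delta$ to order $\eps^2$ for arbitrary $N$ [Eqs.~(\ref{main})--(\ref{c2})]. ii) To the same order we show that $m_H=|\w_H|(1+\vartheta^2)$, and we express $\vartheta$ through the stiffness $\rho_s$ [Eq.~(\ref{width})]. iii) For $d=2$ we determine the $\w^3$ and $\w^5\ln\w$ terms of $\chi''_s(\w)$ with no expansion in $\eps$ or $1/N$ [Eq.~(\ref{low})]. iv) Setting $\eps=1$ in i) and ii), we find that $|\w_H|/\Delta$ hardly changes from $N=2$ to $N=4$, whereas $\vartheta$ grows by a factor of two to three. Results i)--iii) are derived in full. Result iv) is an extrapolation.

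The two-loop calculation builds on work in particle physics. We use Martin's general self-energy formula \cite{Martin03} and known on-shell integrals \cite{Ford92,Fleischer99}. The two-loop self-energy for $N=4$ and $\eps=0$ was obtained in studies of the heavy Higgs boson \cite{Heavy,Borodulin97} and serves as a check. At the Wilson-Fisher fixed point, two-loop results for the ordered-phase correlation length and propagator are known for $N=1$, where the mode is stable \cite{Brezin74,Combescot75}.

The pole is computed in Sec.~\ref{sec_2loop} and tested against known limits in Sec.~\ref{sec_checks}. Section~\ref{sec_spectral} deals with the spectral function and with numerical values. The integrals are collected in the Appendix.

\section{Two-loop approach}
\label{sec_2loop}

At zero temperature and with unit velocity, the Euclidean action in $D=d+1=4-\eps$ dimensions is
\begin{equation}
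S[\vp]=\int d^Dx\Bigl\{\frac12(\partial\vp)^2+\frac{r_0}{2}\vp^2+\frac{u_0}{4!N}(\vp^2)^2\Bigr\}.
\end{equation}
The ordered phase corresponds to $r_0<r_{0c}$. The scalar susceptibility $\chi_s(p)$ is the Fourier transform of the connected correlation function of $\vp^2$, and $\chi_s''(\w)={\rm Im}\,\chi_s(p=-i\w+0^+)$. Since the one-particle-reducible part of $\chi_s$ is proportional to the longitudinal propagator $\chi_{\rm L}$, both functions have the same pole \cite{Podolsky12,Rose15}. We use the notation
\begin{equation}
s=-p^2,\qquad n=N-1,\qquad \kappa=\frac{\pi}{\sqrt3},\qquad
K=\sqrt3\,{\rm Cl}_2\Bigl(\frac\pi3\Bigr)=1.757930\ldots,
\end{equation}
where ${\rm Cl}_2(x)=\sum_{j\geq1}\sin(jx)/j^2$.

\subsection{Renormalized theory}

In dimensional regularization the renormalized potential is $\frac r2\vp^2+\frac{\lambda\mu^\eps}{8}(\vp^2)^2$, with $r\propto r_0-r_{0c}$. We subtract poles minimally, using the loop parameter $a=\lambda\,\Gamma(1+\eps/2)/(4\pi)^{D/2}$. At $\eps=0$ this is the $\overline{\rm MS}$ scheme. The scaling limit is obtained at the fixed point, where \cite{Zinn}
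\begin{equation}
a=\frac{\eps}{N+8}+\frac{3(3N+14)}{(N+8)^3}\eps^2+\calO(\eps^3),\qquad
r(\mu)\propto\mu^{2-1/\nu},\qquad 2\nu=1+\frac{N+2}{2}a+\calO(a^2).
\label{fp}
\end{equation}
To reach order $\eps^2$ we need the one-loop terms to first order in $\eps$ and the two-loop terms at $\eps=0$.

Let $g_x(k)=1/(k^2+x)$ and $\int_k=\int d^Dk/[\pi^{D/2}\Gamma(1+\eps/2)]$, in units where $\mu=1$. Following Ref.~\cite{Martin03}, we define
\begin{equation}
\begin{split}
A(x)&=\int_kg_x(k),\qquad B(x,y)=\int_kg_x(k)g_y(k-p),\\
S(x,y,z)&=\int_{k,l}g_x(k)g_y(l)g_z(k+l-p),\qquad I=S|_{p=0},\\
U(x,y,z,w)&=\int_{k,l}g_x(k-p)g_y(k)g_z(l)g_w(k-l),\qquad V=-\partial_yU,\\
M(x,y,z,w,t)&=\int_{k,l}g_x(k)g_y(l)g_z(k-p)g_w(l-p)g_t(k-l),
\end{split}
\end{equation}
where all subdivergences and overall divergences are minimally subtracted. This accounts for the counterterms.

The tadpole is $A(1)=-1-\eps/2$. The bubbles $B_\sigma=B(1,1)$ and $B_\pi=B(0,0)$ are equal, for $\eps=0$, to $-\int_0^1dz\ln[1-z(1-z)s]$ and $2-\ln(-s)$. We denote their $s$ derivatives by $B'$ and their terms of first order in $\eps$ by $\eps\tilde B/2$. At $s=1+i0^+$,
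\begin{equation}
\begin{aligned}
B_\sigma&=2-\kappa,& B_\sigma'&=\tfrac23\kappa-1,& \tilde B_\sigma&=4-2\kappa+\kappa\ln3-\tfrac43K,\\
B_\pi&=2+i\pi,& B_\pi'&=-1,& \tilde B_\pi&=4-\tfrac23\pi^2+2i\pi.
\end{aligned}
\label{bubbles}
\end{equation}
The two-loop integrals $I_j,S_j,U_j,V_j,W_j,M_j$ used below are defined in the Appendix and listed in Table~\ref{tab_int}.

\subsection{Disordered phase}

We choose the scale $\mu=\mu_+$ at which $r(\mu_+)=\mu_+^2$. The one-loop self-energy is the constant $\frac12(N+2)aA(1)$. At two loops, the double tadpole is proportional to $dA/dx=\ln x$ and vanishes at $x=1$. The sunset diagram gives $-\frac12(N+2)a^2S_1$ on shell, with $S_1=-35/8$. Therefore
\begin{equation}
Y_+\equiv\frac{\Delta^2}{\mu_+^2}=1-\frac{n+3}{2}a\Bigl(1+\frac\eps2\Bigr)+\frac{35}{16}(n+3)a^2 .
\label{Yp}
\end{equation}

\subsection{Ordered phase}

We write $\vp=(v+\sigma,\pibf)$, with $v$ the exact expectation value, and set $m^2=\lambda\mu^\eps v^2$. We choose the scale $\mu=\mu_-$ at which $m=\mu$ and take it as the unit of energy. The potential becomes
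\begin{equation}
\frac{\sigma^2}{2}+G\Bigl(v\sigma+\frac{\sigma^2+\pibf^2}{2}\Bigr)
+\frac{\lambda v}{2}\sigma(\sigma^2+\pibf^2)+\frac\lambda8(\sigma^2+\pibf^2)^2,\qquad G=r+\frac12 .
\label{pot}
\end{equation}
Since $G=\calO(a)$, we treat it as a vertex. The $\sigma$ lines then have unit mass and the $\pi$ lines are massless.

\subsubsection{Equation of state}

The condition $\langle\sigma\rangle=0$ reads
\begin{equation}
G+\frac\lambda2\langle3\sigma^2+\pibf^2\rangle=-\frac{\lambda}{2v}\langle\sigma(\sigma^2+\pibf^2)\rangle
=\frac{a^2}{2}(3I_1+nI_2)+\calO(a^3).
\label{tad}
\end{equation}
At one loop it gives $G=-\frac32aA(1)$. Including this vertex, the one-loop self-energies at $\eps=0$ are
\begin{equation}
\Sigma_\sigma(k)=-\frac a2\bigl[9B_\sigma(k)+nB_\pi(k)\bigr],\qquad
\Sigma_\pi(k)=-a\,b(k^2),\qquad b(t)=1-\frac{1+t}{t}\ln(1+t).
\label{ins}
\end{equation}
Here $b$ is the bubble $B(0,1)$ minus its value at zero momentum. Because $b(t)\simeq-t/2$ for small $t$, insertions on Goldstone lines cause no infrared divergence. The stiffness, defined by the transverse propagator $v^2/(\rho_sk^2)$ for $k\to0$, is
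\begin{equation}
\rho_s=v^2\bigl[1+a/2+\calO(a^2,a\eps)\bigr].
\label{rhos}
\end{equation}

Inserting (\ref{ins}) into $\langle\sigma^2\rangle$ and $\langle\pibf^2\rangle$ adds $\frac{a^2}{4}(27W_1+3nW_2+2nW_3)$ to the left-hand side of Eq.~(\ref{tad}). With Table~\ref{tab_int} we obtain
\begin{equation}
X\equiv\frac{2|r(\mu_-)|}{\mu_-^2}=1-2G=1-3a\Bigl(1+\frac\eps2\Bigr)+a^2X_2,\qquad
X_2=\frac{117}{4}-15K+\frac n4(15+\pi^2).
\label{X}
\end{equation}

\subsubsection{Longitudinal self-energy}

We expand $\chi_{\rm L}^{-1}=1-s+a(\Sigma_1+\eps\tilde\Sigma_1)+a^2\Sigma_2$. The one-loop terms are
\begin{equation}
\Sigma_1=-\tfrac12(9B_\sigma+nB_\pi),\qquad\tilde\Sigma_1=-\tfrac14(9\tilde B_\sigma+n\tilde B_\pi).
\end{equation}
The two-loop diagrams and symmetry factors of a general scalar theory are given in Eq.~(2.27) of Ref.~\cite{Martin03}. The vertices following from (\ref{pot}) are $3\lambda v$ ($\sigma^3$), $\lambda v\delta_{ij}$ ($\sigma\pi^2$), $3\lambda$ ($\sigma^4$), $\lambda\delta_{ij}$ ($\sigma^2\pi^2$) and $\lambda(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})$ ($\pi^4$).

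The diagrams in which both external legs meet at one vertex add up to the left-hand side of Eq.~(\ref{tad}). Tadpole and $G$ insertions on the lines of a bubble are included in (\ref{ins}). There remain the sunset, the double bubble and the topologies $U$, $V$ and $M$:
\begin{align}
\Sigma_2={}&\tfrac32(I_1-S_1)+\tfrac n2(I_2-S_2)
+\tfrac14\bigl[27B_\sigma^2+6nB_\sigma B_\pi+n(n+2)B_\pi^2\bigr]\nonumber\\
&+27U_1+3nU_2+2nU_3-\tfrac12(81V_1+9nV_2+2nV_3)-\tfrac12(81M_1+6nM_2+nM_3).
\end{align}
The $\sigma\pi\pi$ cut starts at $s=1$, but its phase space vanishes as $(s-1)^3$, so $\Sigma_2$ is finite and differentiable at that point. Its value is
\begin{align}
\Sigma_2={}&\frac{2733}{16}-\frac{135}{2}\kappa+\frac98\pi^2-\frac{75}{2}K-27\kappa K+\frac{81}{2}\zeta(3)
+n^2\Bigl(1-\frac{\pi^2}{4}+i\pi\Bigr)\nonumber\\
&+n\Bigl[\frac{543}{16}-\frac{15}{2}\kappa-\frac78\pi^2-\frac92K-4\kappa K+\frac{15}{2}\zeta(3)
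+i\pi\Bigl(\frac{15}{2}-\frac32\kappa-\frac{5\pi^2}{12}\Bigr)\Bigr].
\label{Sig2}
\end{align}
Solving $\chi_{\rm L}^{-1}=0$ by iteration from $s=1+i0^+$ selects the pole on the second sheet,
\begin{equation}
Y_-\equiv\frac{\w_H^2}{\mu_-^2}=1+a(\Sigma_1+\eps\tilde\Sigma_1)+a^2(\Sigma_2+\Sigma_1\Sigma_1'),
\label{Ym}
\end{equation}
where $\Sigma_1=-9+\frac92\kappa-n(1+\frac{i\pi}{2})$ and $\Sigma_1'=\frac92-3\kappa+\frac n2$.

\subsection{Universal ratio $\w_H/\Delta$}

Two points at the same distance from the QCP have the same $|r(\mu)|$ at any given $\mu$. Equation~(\ref{fp}) then gives $|r(\mu_-)|=\mu_+^2(\mu_-/\mu_+)^{2-1/\nu}$, that is, $(\mu_-/\mu_+)^{1/\nu}=2/X$. Hence
\begin{equation}
\frac{\w_H^2}{\Delta^2}=\Bigl(\frac2X\Bigr)^{2\nu}\frac{Y_-}{Y_+}
=2^{2\nu}\exp\bigl[c_1a+c_2a^2+\calO(\eps^3)\bigr].
\end{equation}
We take the logarithms of Eqs.~(\ref{Yp}), (\ref{X}) and (\ref{Ym}), and replace $a\eps$ by $(n+9)a^2$. This gives
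\begin{equation}
c_1=\Sigma_1+\frac{n+9}{2},\qquad
c_2=\Sigma_2+\Sigma_1\Sigma_1'-\frac{\Sigma_1^2}{2}+(n+9)\tilde\Sigma_1-X_2+\frac{6n^2+73n+381}{16}.
\end{equation}
With the fixed-point value of $a$, we arrive at our main result,
\begin{equation}
\ln\frac{\w_H}{\Delta}=\nu\ln2+w_1\eps+w_2\eps^2+\calO(\eps^3),\qquad
w_1=\frac{c_1}{2(N+8)},\qquad w_2=\frac{c_2}{2(N+8)^2}+\frac{3(3N+14)c_1}{2(N+8)^3},
\label{main}
\end{equation}
where
\begin{align}
c_1={}&\frac92(\kappa-1)-\frac n2(1+i\pi),\label{c1}\\
c_2={}&\frac{27}{8}+\frac{243}{4}\kappa-\frac{27}{4}\pi^2+\frac92K-\frac{81}{4}\kappa\ln3-27\kappa K+\frac{81}{2}\zeta(3)\nonumber\\
&+n\Bigl[-\frac54+\frac{27}{4}\kappa+\frac38\pi^2-\frac32K-\frac94\kappa\ln3-4\kappa K+\frac{15}{2}\zeta(3)
-i\pi\Bigl(\frac{15}{4}-\frac94\kappa+\frac{5\pi^2}{12}\Bigr)\Bigr]\nonumber\\
&+n^2\Bigl(\frac{\pi^2}{24}-\frac58-\frac{i\pi}{4}\Bigr).
\label{c2}
\end{align}
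Numerically, $c_2=-22.904+(3.835-11.879i)n-(0.2138+0.7854i)n^2$. The term of order $\eps$ agrees with the pole implied by Eqs.~(49) and (52) of Ref.~\cite{Katan15}.

\section{Large-$N$ and four-dimensional limits}
\label{sec_checks}

\subsection{$N\to\infty$}

In the large-$N$ scaling limit \cite{Zinn,Podolsky12},
\begin{equation}
\chi_{\rm L}^{-1}(p)=p^2+\frac{2\rho_s}{N\Pi(p)},\qquad
\frac{\rho_s}{N}=\int\frac{d^Dk}{(2\pi)^D}\Bigl(\frac1{k^2}-\frac1{k^2+\Delta^2}\Bigr),
\label{largeN}
\end{equation}
where
\begin{equation}
\Pi(p)=\int\frac{d^Dk}{(2\pi)^D}\frac{1}{k^2(k+p)^2}
=\frac{\Gamma(\eps/2)\Gamma(1-\eps/2)^2}{(4\pi)^{D/2}\Gamma(2-\eps)}\,p^{-\eps}.
\label{Pi}
\end{equation}
The pole therefore satisfies
\begin{equation}
(2-\eps)\ln\frac{\w_H}{\Delta}=\ln\frac{2\,\Gamma(2-\eps)}{(1-\eps/2)\Gamma(1-\eps/2)^2}-\frac{i\pi\eps}{2}.
\label{poleN}
\end{equation}
With $\nu=1/(2-\eps)$, the expansion of (\ref{poleN}) gives $2w_1=-(1+i\pi)/2$ and $2w_2=\pi^2/24-5/8-i\pi/4$. These are the large-$N$ limits of Eqs.~(\ref{main})--(\ref{c2}).

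\subsection{$N=4$ and $\eps=0$}

Equations (\ref{X}) and (\ref{Ym}) also hold for $\eps=0$ and arbitrary small $a$. Let $\hat m$ be the on-shell mass, at which ${\rm Re}\,\chi_{\rm L}^{-1}$ vanishes, and let $\hat a=\hat m^2/(16\pi^2\rho_s)$. For $N=4$, using (\ref{rhos}), (\ref{Sig2}) and $d\ln m^2/d\ln\mu=12a+\calO(a^2)$, we find
\begin{equation}
\frac{m^2(\mu=\hat m)}{\hat m^2}=1+\hat a\Bigl(12-\frac92\kappa\Bigr)
+\frac{\hat a^2}{4}\Bigl[\frac{99}{2}-252\zeta(3)+87\pi^2-657\kappa+156\kappa K+204K\Bigr].
\end{equation}
The bracket coincides term by term with the finite part of the two-loop mass counterterm of Borodulin and Jikia, Eq.~(4.2) of Ref.~\cite{Borodulin97}. After the same change of scheme, $X_2$ agrees with their tadpole counterterm, Eq.~(4.5). Finally, the imaginary part of (\ref{Ym}) gives
\begin{equation}
2\vartheta=\frac{\pi n}{2}\hat a\Bigl[1+\hat a\Bigl(8+\frac n2+\frac{5\pi^2}{6}-3\sqrt3\pi\Bigr)\Bigr].
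\end{equation}
For $n=3$ the bracket is the known one-loop correction to the heavy-Higgs width \cite{Marciano88}.

\section{Higgs resonance and scalar spectral function}
\label{sec_spectral}

\subsection{Position of the peak}

A broad resonance does not peak at its pole, and the difference first appears at order $\eps^2$. We take $N\geq2$ and $\mu_-=1$. Near the pole,
\begin{equation}
\chi_s=\frac{|Z|e^{i\alpha}}{s_0-i\gamma-s}+\text{background},\qquad\w_H^2=s_0-i\gamma .
\label{nearpole}
\end{equation}
At tree level $\chi_s=4v^2/(1-s)$, so $\gamma$, $\alpha$ and the ratio of the background to $|Z|$ are all $\calO(\eps)$.

To first order in $\eps$, the singular terms of ${\rm Im}\,\chi_s$ are $|Z|[\gamma/(s-1)^2-\alpha/(s-1)]$. At the same order, ${\rm Im}\,\chi_s$ is proportional to the square of the tree amplitude for $\vp^2$ to create two Goldstone bosons. This amplitude is $2-2\lambda v^2/(1-s)=2s/(s-1)$. Since $s^2/(s-1)^2=(s-1)^{-2}+2(s-1)^{-1}+1$, we have $\alpha=-2\gamma+\calO(\eps^2)$.

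The imaginary part of the pole term in (\ref{nearpole}) is largest at $s=s_0-\gamma\tan(\alpha/2)=s_0+\gamma^2+\calO(\eps^3)$. Its curvature there is of order $|Z|/\gamma^3$, so the background moves the maximum only by $\calO(\eps^4)$. Using $|\w_H|^2=s_0+\gamma^2/2+\calO(\eps^3)$ and $\gamma=2\vartheta+\calO(\eps^2)$, we obtain
\begin{equation}
m_H=|\w_H|\bigl[1+\vartheta^2+\calO(\eps^3)\bigr].
\label{peak}
\end{equation}
Together with (\ref{main}), this determines $m_H/\Delta$ to order $\eps^2$.

\subsection{Width and stiffness}

For $N\to\infty$, Eqs.~(\ref{largeN}) and (\ref{poleN}) give $N|\w_H|^2\Pi(|\w_H|)=2\rho_s$ and $\vartheta=\pi\eps/[2(2-\eps)]$. In that limit, and for any dimension, $\vartheta$ is thus equal to
\begin{equation}
\vartheta_0=\frac{\pi\eps}{4(2-\eps)}\,\frac{(N-1)|\w_H|^2\,\Pi(|\w_H|)}{\rho_s}.
\end{equation}
For finite $N$, Eqs.~(\ref{rhos}), (\ref{Ym}) and (\ref{Pi}) yield $\vartheta_0=\frac{\pi n}{4}a[1+a(4+\frac92\kappa+\frac n2)]$, while Eqs.~(\ref{c1}) and (\ref{c2}) yield $\vartheta=\frac{\pi n}{4}a[1+a(\frac{15}{2}-\frac92\kappa+\frac56\pi^2+\frac n2)]$. Their ratio is
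\begin{equation}
\frac{\vartheta}{\vartheta_0}=1-\Bigl(3\sqrt3\pi-\frac{5\pi^2}{6}-\frac72\Bigr)\frac{\eps}{N+8}+\calO(\eps^2).
\label{width}
\end{equation}
The constant in parentheses is $4.600$. For $d=2$, where $\Pi(p)=1/(8p)$, one has $\vartheta_0=\pi(N-1)|\w_H|/(32\rho_s)$.

\subsection{Low-energy limit in two dimensions}

In this subsection $D=3$, $N\geq2$ is arbitrary, and the only small parameter is $\w/\rho_s$. We show that, near the QCP,
\begin{equation}
\chi_s''(\w)=\frac{(N-1)\,\nu^2}{16\,(r_0-r_{0c})^2}\,\w^3
\Bigl[1+\frac{N-2}{24\pi^2}\frac{\w^2}{\rho_s^2}\ln\frac{\rho_s}{\w}+\calO\Bigl(\frac{\w^2}{\rho_s^2}\Bigr)\Bigr].
\label{low}
\end{equation}
The proportionality to $\w^3/(r_0-r_{0c})^2$ is known from scaling \cite{Podolsky12,Endres12}. Equation~(\ref{low}) fixes the coefficient, which contains no nonuniversal factor. The argument adapts the low-energy theorems and the final-state analysis of scalar pion form factors \cite{Voloshin80,Donoghue90}.

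\subsubsection{Leading term}

At low energies the ordered phase is described by the Lagrangian $\frac12\rho_s(\partial{\bf e})^2$ for a unit vector ${\bf e}$. Each loop costs a factor $p/\rho_s$, and four-derivative terms enter at relative order $p^2$ \cite{Hasenfratz90}. Let $r_0$ vary slowly in space-time. No new two-derivative term involving ${\bf e}$ is allowed, because ${\bf e}\cdot\partial{\bf e}=0$. The operator $\vp^2$, which is conjugate to $r_0/2$, is thus represented by a constant plus $(d\rho_s/dr_0)(\partial{\bf e})^2$. Up to a sign, its matrix element between the vacuum and two Goldstone bosons $i,j$ is
\begin{equation}
\delta_{ij}\,\frac{d\ln\rho_s}{dr_0}\,s\,F(s),\qquad F(0)=1 .
\end{equation}
The phase space of two identical bosons contributes $\frac12{\rm Im}\,\Pi=1/(16\w)$, so that the two-particle part of the spectral function is
\begin{equation}
\frac{N-1}{16}\Bigl(\frac{d\ln\rho_s}{dr_0}\Bigr)^2\w^3\,|F(\w^2)|^2 .
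\label{twopart}
\end{equation}
States with an odd number of bosons are excluded by the symmetry $\pibf\to-\pibf$. Four-boson states have an amplitude of order $\w^2$ and a phase space of order $\w$. They contribute a pure power $\w^5$ at leading order. The Josephson relation $\rho_s\propto|r_0-r_{0c}|^\nu$ then gives the prefactor in (\ref{low}).

\subsubsection{Logarithmic correction}

Up to inelastic terms of order $\w^3$, the phase of $F$ is the singlet $s$-wave phase shift $\delta$ of two Goldstone bosons \cite{Watson54}. In terms of the Mandelstam variables, the amplitude for $ij\to kl$ is $\delta_{ij}\delta_{kl}T(s,t,u)+\delta_{ik}\delta_{jl}T(t,s,u)+\delta_{il}\delta_{jk}T(u,t,s)$, with $T=s/\rho_s$ at tree level. In units of $1/\rho_s$, the singlet, traceless symmetric and antisymmetric channels have tree amplitudes $(N-2)s$, $-s$ and $t-u$.

The $s$-channel loop is $J(s)/2$ times the angular convolution of two tree amplitudes, with $J(s)=1/(8\sqrt{-s})$. In the three channels this convolution is $(N-2)^2s^2$, $s^2$ and $s(t-u)/2$. There is no polynomial ambiguity, since the loop is of odd order in the momenta. Adding the crossed loops, we get
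\begin{equation}
T(s,t,u)=\frac{s}{\rho_s}+\frac{1}{8\rho_s^2}\Bigl[4(N-3)s^2J(s)+t(2t+s-u)J(t)+u(2u+s-t)J(u)\Bigr].
\end{equation}
The singlet amplitude $T_0=(N-1)T(s,t,u)+T(t,s,u)+T(u,t,s)$ has the real part
\begin{equation}
{\rm Re}\,T_0=\frac{(N-2)s}{\rho_s}+\frac{N-2}{8\rho_s^2}\bigl[t(7t+2s)J(t)+u(7u+2s)J(u)\bigr].
\end{equation}
We set $t=-s\sin^2(\phi/2)$ and average over the scattering angle $\phi$. The averages of $\sin(\phi/2)$ and $\sin^3(\phi/2)$ are $2/\pi$ and $4/(3\pi)$. By unitarity the average of $T_0$ is $16\w e^{i\delta}\sin\delta$, and therefore
\begin{equation}
\delta=\delta_1\w+\delta_2\w^2+\cdots,\qquad
\delta_1=\frac{N-2}{16\rho_s},\qquad\delta_2=\frac{N-2}{96\pi\rho_s^2}.
\end{equation}

The function $\ln F$ is real for Euclidean $p$, and its term of order $p^j$ is $p^j$ times a polynomial in $\ln p$. The condition ${\rm Im}\ln F=\delta$ at $p=-i\w$ fixes these polynomials for $j\leq2$, except for one real constant:
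\begin{equation}
\ln F=-\delta_1p+\frac{2\delta_2}{\pi}p^2\ln\frac{p}{\rho_s}+{\rm const}\times p^2+\cdots .
\end{equation}
Hence $|F|^2=1+(4\delta_2/\pi)\w^2\ln(\rho_s/\w)+\calO(\w^2)$. Inserting this in (\ref{twopart}) completes the derivation of Eq.~(\ref{low}). There is no $\w^4$ term for any $N$, and the $\w^5\ln\w$ term vanishes for $N=2$.

\subsubsection{Comparison with the $1/N$ expansion}

In the notation of Ref.~\cite{Podolsky12}, the leading term of (\ref{low}) reads $-{\rm Im}\,G_{\lambda\lambda}=(1-1/N)\nu^2\w^3/(16\sigma_0^4)$. Their Eq.~(4.4) relates $\sigma_0^2$ to $\Delta$ through a constant ${\cal C}=0.532673$, and $\nu=1-32/(3\pi^2N)$. The coefficient of $(\w/\Delta)^3$ in their scaling function must then be
\begin{equation}
\pi^2-\frac{\pi^2}{N}\Bigl[1-2{\cal C}+\frac{64}{3\pi^2}\Bigl(1+\ln\frac4\pi\Bigr)\Bigr]=\pi^2-\frac{25.842}{N}.
\end{equation}
With $\rho_s=N\Delta/(4\pi)$, the coefficient of $(\w/\Delta)^5\ln(\w/\Delta)$ must be $-2\pi^2/(3N)$. Both values agree with their diagrammatic result, Eq.~(4.15). For $N=2$ the truncated $1/N$ amplitude is negative, whereas Eq.~(\ref{low}) gives $\chi_s''\simeq0.0282\,\w^3/(r_0-r_{0c})^2$.

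\subsection{Mass and width in two dimensions}

We finally set $\eps=1$ in Eqs.~(\ref{main}), (\ref{peak}) and (\ref{width}). The numbers in this subsection are extrapolations and have no rigorous error bars. As is customary for the Ising correlation-length ratio \cite{Brezin74}, we keep the factor $2^\nu$ unexpanded and use the known three-dimensional exponent \cite{Pelissetto02}. The results are given in Table~\ref{tab_pole}.

\begin{table}[ht]
\caption{Coefficients of Eq.~(\ref{main}) and estimates for $d=2$. The last column uses $\rho_s/(N\Delta)=0.193$, $0.137$ and $0.111$ for $N=2,3,4$ \cite{Rose15}.}
\label{tab_pole}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$N$&$\nu$&$w_1$&$w_2$&$|\w_H|/\Delta$&$\vartheta$ from (\ref{main})&$\vartheta$ from (\ref{width})\\ \hline
1&0.630&$0.2034$&$-0.0133$&1.87&0&0\\
2&0.672&$0.1581-0.0785i$&$-0.0016-0.1104i$&1.86&0.19&0.26\\
3&0.711&$0.1210-0.1428i$&$0.0025-0.1926i$&1.85&0.34&0.51\\
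4&0.749&$0.0901-0.1963i$&$0.0025-0.2546i$&1.84&0.45&0.75
\end{tabular}
\end{ruledtabular}
\end{table}

For $N=2,3,4$, the term $w_2$ changes the modulus by less than $0.3\%$. This is partly accidental: expanding $|\w_H|/\Delta$ completely in powers of $\eps$ gives $1.82$, $1.79$ and $1.76$ instead. Two benchmarks are available. For $N=1$ we find $1.87$, against $1.896(10)$ for the three-dimensional Ising universality class \cite{Campostrini02}. For $N=\infty$ we find $1.40$, against the exact value $4/\pi\simeq1.27$. The extrapolation thus deteriorates when the pole is far from the real axis. It also fails to reproduce the sign of the $1/N$ correction to $|\w_H|$ found in Ref.~\cite{Podolsky12}, so the entries for $N=4$ are the least reliable.

The direct series for $\vartheta$ is poorly behaved. For $N=2$ its second term is $1.4$ times the first, which indicates that the one-loop width is much too small. In Eq.~(\ref{width}) the relative correction is only $-0.46$, and it vanishes for $N\to\infty$, so we prefer this form. It gives a relative width $2|{\rm Im}\,\w_H|/{\rm Re}\,\w_H\simeq0.5$, $1.1$ and $1.9$ for $N=2$, 3 and 4. These values are in line with the pronounced peak, the weak peak and the absence of a peak reported in Ref.~\cite{Rose15}.

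\begin{table}[ht]
\caption{Peak position $m_H/\Delta$ for $d=2$. The one-loop values are those quoted in Ref.~\cite{Rose15}. The first-order Taylor polynomial of our series gives $1.74$ and $1.70$.}
\label{tab_mH}
\begin{ruledtabular}
\begin{tabular}{lcc}
&$N=2$&$N=3$\\ \hline
Two loops (this work)&1.9--2.0&1.9--2.3\\
One loop \cite{Katan15}&1.67&1.64\\
NPRG \cite{Rose15}&2.2&2.7\\
MC \cite{Gazit13}&2.1(3)&2.2(3)\\
Quantum MC \cite{Chen13,Lohofer15}&3.3(8)&2.6(4)\\
Exact diagonalization \cite{Nishiyama}&2.1(2)&2.7
\end{tabular}
\end{ruledtabular}
\end{table}

In Eq.~(\ref{peak}) one may use the one-loop $\vartheta$ or either value in Table~\ref{tab_pole}, since these choices affect $m_H$ only at order $\eps^3$. They give $m_H/\Delta=1.87$, $1.93$ and $1.99$ for $N=2$, and $1.89$, $2.06$ and $2.34$ for $N=3$. Table~\ref{tab_mH} compares these ranges with earlier work. Unlike the one-loop values, they overlap with the MC estimates of Ref.~\cite{Gazit13} and increase with $N$. They remain below the NPRG values.

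\section{Conclusion}

We have obtained the universal Higgs pole of the O($N$) model, and the position of the associated peak, to order $\eps^2$ for all $N$. The result reproduces the exact large-$N$ pole and the two-loop heavy-Higgs results in four dimensions. In two space dimensions we have determined the first two terms of the low-energy scalar spectral function exactly. Equation~(\ref{low}) applies in the frequency range that the NPRG calculation of Ref.~\cite{Rose15} could not reach. Its leading term has no free parameter and can be imposed as a constraint in the analytic continuation of MC or NPRG data.

The extrapolation to $d=2$ suggests that, from $N=1$ to $N=4$, the pole rotates away from the real axis at an almost fixed distance $|\w_H|\simeq1.8$--$1.9\,\Delta$ from the origin. The width is only semiquantitative at this order, and our calculation does not establish the value of $N$ at which the maximum of $\chi_s''(\w)$ disappears.

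\appendix*
\section{Two-loop integrals}

The integrals are taken at $\eps=0$, $\mu=1$ and $s=1+i0^+$. For $I_j$ and $S_j$, the index $j=1,2$ stands for the arguments $(1,1,1)$ and $(1,0,0)$. For $U_j$ and $V_j$, $j=1,2,3$ stands for $(1,1,1,1)$, $(1,1,0,0)$ and $(0,0,0,1)$, and $W_j$ is $U_j$ at $p=0$. In $V_3$ and $W_3$ the inner bubble is replaced by $b(k^2)$, as required by Eq.~(\ref{ins}). For $M_j$ the arguments are $(1,1,1,1,1)$, $(1,0,1,0,0)$ and $(0,0,0,0,1)$.

\begin{table}[ht]
\caption{Renormalized two-loop integrals.}
\label{tab_int}
\renewcommand{\arraystretch}{1.4}
\begin{ruledtabular}
\begin{tabular}{cccc}
&$j=1$&$j=2$&$j=3$\\ \hline
$I_j$&$-\frac{15}{2}+2K$&$-\frac52-\frac{\pi^2}{6}$&\\
$S_j$&$-\frac{35}{8}$&$-\frac38-\frac{\pi^2}{3}$&\\
$W_j$&$\frac12-\frac23K$&$\frac12+\frac{\pi^2}{6}$&$\frac12-\frac{\pi^2}{6}$\\
$U_j$&$\frac{11}{2}-2\kappa-\frac{\pi^2}{12}-K$&$\frac{11}{2}-2\kappa+\frac{\pi^2}{4}-K$&$\frac{11}{2}-\frac{\pi^2}{2}+i\pi$\\
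$V_j$&$\frac13(K-\kappa)-\frac{\pi^2}{36}$&$\frac13(K-\kappa)+\frac{\pi^2}{12}$&$\frac12-\frac{\pi^2}{6}-\frac{i\pi}{2}$\\
$M_j$&$\frac23\kappa K-\zeta(3)$&$\frac43\kappa K-2\zeta(3)+\frac{i\pi^3}{9}$&$-3\zeta(3)+\frac{i\pi^3}{6}$
\end{tabular}
\end{ruledtabular}
\end{table}

The vacuum integrals $I_j$ are known \cite{Ford92,Martin03}. Equation~(5.3) of Ref.~\cite{Martin03} for $\partial_xI$ then gives $W_1=-\partial_xI(x,1,1)|_{x=1}$, $W_2=-\partial_xI(x,0,0)|_{x=1}$ and $W_3=\lim_{x\to0}[\ln x-\partial_xI(x,0,1)]$.

The $M_j$ are the integrals F11111, F10100 and F00001 of Ref.~\cite{Fleischer99}. The constant called $S_2$ in that reference equals $4K/27$. Its integral ONS11 gives $\tilde B_\sigma$. The values of $U_1$ and $U_2$ are the finite parts of its integrals V1111 and V1001, minus the subdivergence term $\tilde B_\sigma$. Likewise $S_1=-59/8+3$ follows from J111. We now derive the five remaining entries.

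Consider first $V_1$ and $V_2$. We set $k^2=(1-z)^2/z$ and $P=1-z+z^2$. Then $g_1(k)=z/P$, and the angular average of $g_1(k-p)$ at $p^2=-1$ is $z/(1-z)$. The inner bubbles are $B_\sigma=2+\frac{1+z}{1-z}\ln z$ and $B_\pi=2+\ln z-2\ln(1-z)$, and
\begin{equation}
V_{1,2}=\int_0^1dz\,\frac{(1-z)^2(1+z)}{P^2}\,B_{\sigma,\pi}.
\end{equation}
We integrate by parts, using
\begin{equation}
\frac{(1-z)^2(1+z)}{P^2}=\frac zP+\frac{d}{dz}\frac1P,\qquad
\frac{(1-z)(1+z)^2}{P^2}=-\frac zP+\frac{d}{dz}\frac{2z-1}{P}.
\end{equation}
With the symmetry $P(z)=P(1-z)$, all terms reduce to
\begin{equation}
\int_0^1\frac{dz}{P}=\frac{2\kappa}{3},\qquad
\int_0^1dz\,\frac{\ln z}{P}=-\frac{2K}{3},\qquad
\int_0^1dz\,\frac{(2z-1)\ln z}{P}=\frac{\pi^2}{18},
\end{equation}
which gives the tabulated values.

For $V_3$, $U_3$ and $S_2$ we use the angular average $1/\max(k^2,p^2)$ of $g_0(k-p)$, together with
\begin{equation}
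b(t)=-t\int_0^1dy\,\frac{1-y}{1+ty}=\sum_{j\geq1}\frac{(-t)^j}{j(j+1)}.
\end{equation}
The integral form shows that $\int_{p^2}^\infty dt\,b(t)/t^2=\frac12\ln p^2-\frac34+\calO(p^2)$. The slope $dS(1,0,0)/ds=3/8$ at $s=0$ follows from Eqs.~(5.5) and (5.8) of Ref.~\cite{Martin03}. For $|s|\leq1$ we obtain
\begin{align}
V_3(s)&=\int_0^\infty\frac{dt\;b(t)}{t\max(t,p^2)}
=\frac{\ln(-s)}{2}-\frac34-\sum_{j\geq1}\frac{s^{j-1}}{j^2(j+1)}+\sum_{j\geq2}\frac{s^{j-1}}{(j-1)j(j+1)},\\
U_3(s)&=B_\pi+W_3+\int_0^{p^2}dt\Bigl(\frac1{p^2}-\frac1t\Bigr)b(t)
=B_\pi+W_3-\sum_{j\geq1}\frac{s^j}{j^2(j+1)^2},\\
S_2(s)&=I_2+\frac{3s}{8}+\int_0^{p^2}dt\Bigl(\frac t{p^2}-1\Bigr)b(t)
=I_2+\frac{3s}{8}+\sum_{j\geq1}\frac{s^{j+1}}{j(j+1)^2(j+2)}.
\end{align}
At $s=1+i0^+$, $\ln(-s)=-i\pi$ and the four sums equal $\frac{\pi^2}{6}-1$, $\frac14$, $\frac{\pi^2}{3}-3$ and $\frac74-\frac{\pi^2}{6}$. This completes Table~\ref{tab_int}.

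\begin{thebibliography}{99}
\bibitem{Pekker15} D. Pekker and C. M. Varma, Annu. Rev. Condens. Matter Phys. {\bf 6}, 269 (2015).
\bibitem{Endres12} M. Endres {\it et al.}, Nature {\bf 487}, 454 (2012).
\bibitem{Sachdev99} S. Sachdev, Phys. Rev. B {\bf 59}, 14054 (1999).
\bibitem{Podolsky11} D. Podolsky, A. Auerbach, and D. P. Arovas, Phys. Rev. B {\bf 84}, 174522 (2011).
\bibitem{Gazit13} S. Gazit, D. Podolsky, and A. Auerbach, Phys. Rev. Lett. {\bf 110}, 140401 (2013).
\bibitem{Chen13} K. Chen, L. Liu, Y. Deng, L. Pollet, and N. Prokof'ev, Phys. Rev. Lett. {\bf 110}, 170403 (2013).
\bibitem{Lohofer15} M. Loh\"ofer {\it et al.}, Phys. Rev. B {\bf 92}, 245137 (2015).
\bibitem{Nishiyama} Y. Nishiyama, Nucl. Phys. B {\bf 897}, 555 (2015); arXiv:1601.04772.
\bibitem{Rancon14} A. Ran\c{c}on and N. Dupuis, Phys. Rev. B {\bf 89}, 180501(R) (2014).
\bibitem{Rose15} F. Rose, F. L\'eonard, and N. Dupuis, Phys. Rev. B {\bf 91}, 224501 (2015), arXiv:1503.08688.
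\bibitem{Podolsky12} D. Podolsky and S. Sachdev, Phys. Rev. B {\bf 86}, 054508 (2012), arXiv:1205.2700. Equation numbers of cited papers refer to their arXiv versions.
\bibitem{Katan15} Y. T. Katan and D. Podolsky, Phys. Rev. B {\bf 91}, 075132 (2015), arXiv:1412.4546.
\bibitem{Martin03} S. P. Martin, Phys. Rev. D {\bf 68}, 075002 (2003), arXiv:hep-ph/0307101.
\bibitem{Ford92} C. Ford, I. Jack, and D. R. T. Jones, Nucl. Phys. B {\bf 387}, 373 (1992); {\bf 504}, 551(E) (1997).
\bibitem{Fleischer99} J. Fleischer, M. Yu. Kalmykov, and A. V. Kotikov, Phys. Lett. B {\bf 462}, 169 (1999), arXiv:hep-ph/9905249, and references therein.
\bibitem{Heavy} P. N. Maher, L. Durand, and K. Riesselmann, Phys. Rev. D {\bf 48}, 1061 (1993); {\bf 52}, 553(E) (1995); A. Ghinculov and J. J. van der Bij, Nucl. Phys. B {\bf 436}, 30 (1995).
\bibitem{Borodulin97} V. Borodulin and G. Jikia, Phys. Lett. B {\bf 391}, 434 (1997), arXiv:hep-ph/9609447.
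\bibitem{Brezin74} E. Br\'ezin, J.-C. Le Guillou, and J. Zinn-Justin, Phys. Lett. A {\bf 47}, 285 (1974).
\bibitem{Combescot75} M. Combescot, M. Droz, and J. M. Kosterlitz, Phys. Rev. B {\bf 11}, 4661 (1975).
\bibitem{Zinn} J. Zinn-Justin, {\it Quantum Field Theory and Critical Phenomena}, 4th ed. (Oxford University Press, 2002).
\bibitem{Marciano88} W. J. Marciano and S. S. D. Willenbrock, Phys. Rev. D {\bf 37}, 2509 (1988).
\bibitem{Voloshin80} M. Voloshin and V. Zakharov, Phys. Rev. Lett. {\bf 45}, 688 (1980).
\bibitem{Donoghue90} J. F. Donoghue, J. Gasser, and H. Leutwyler, Nucl. Phys. B {\bf 343}, 341 (1990).
\bibitem{Hasenfratz90} P. Hasenfratz and H. Leutwyler, Nucl. Phys. B {\bf 343}, 241 (1990).
\bibitem{Watson54} K. M. Watson, Phys. Rev. {\bf 95}, 228 (1954).
\bibitem{Pelissetto02} A. Pelissetto and E. Vicari, Phys. Rep. {\bf 368}, 549 (2002).
\bibitem{Campostrini02} M. Campostrini, A. Pelissetto, P. Rossi, and E. Vicari, Phys. Rev. E {\bf 65}, 066127 (2002).
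\end{thebibliography}

\end{document}
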